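# On the Intervals of the Lattice of λ-Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equational extensions of the untyped λ-calculus form a complete lattice. Lusin and Salibra conjectured that it satisfies no non-trivial lattice identity, and showed that every such identity fails once constants are added to the calculus. We prove the conjecture for the pure calculus. More generally, we determine all intervals of the lattice: up to isomorphism, they are exactly the algebraic lattices with countably many compact elements. We also show that its first-order theory is as complex as true second-order arithmetic. The proof is phrased in the metric language of differential logical relations. We measure distances between terms by partitions, and prove that the theories in a suitable interval are precisely the relations "being at distance at most θ".

## 1 Introduction

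A *λ-theory* is a congruence on untyped λ-terms that contains β-conversion. Models of the λ-calculus induce λ-theories, and so do the usual notions of observation. Ordered by inclusion, these theories form a complete lattice $\lambda\mathcal T$, in which the different notions of program equality can be compared.

This lattice is known to be large. Visser [18] showed that it contains every countable partial order, and that every non-trivial interval with recursively enumerable (r.e.) ends has the size of the continuum. Its meets and joins are less well understood. Salibra [16] proved that $\lambda\mathcal T$ is not modular. Lusin and Salibra [11] proved that each non-trivial lattice identity fails if suitably many constants are added to the language. They conjectured that the pure calculus already satisfies no such identity (see also [13]), and to our knowledge this has remained open. Some well-behaved intervals have been found: a large distributive one [2], and the finite Boolean lattices [12].

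Which lattices, then, occur as intervals of $\lambda\mathcal T$? It is easy to produce many theories by equating unsolvable terms. The difficulty is to control everything else. The meet of two theories may contain unintended equations, and there may be unintended theories between the chosen ones.

We phrase this qualitative question in quantitative terms. Dal Lago, Hoshino and Pistone [7] read *differential logical relations* [4] as generalized metrics. In their account, programs need not be non-expansive. Each program has instead a *derivative*, which acts as its distance from itself, and a reflexive *observational* distance is recovered by residuation. We apply this vocabulary to untyped terms, with partitions as distances. The bounds on distances that are preserved by all derivatives form a lattice, and we show that this lattice reappears as an interval of $\lambda\mathcal T$.

**Theorem 1.** *There is a consistent r.e. λ-theory $\mathcal U$ such that the following are equivalent for every lattice $L$:*

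1. *$L$ is isomorphic to an interval of $\lambda\mathcal T$;*
2. *$L$ is isomorphic to $[\mathcal T,\mathcal U]$ for some λ-theory $\mathcal T\subseteq\mathcal U$;*
3. *$L$ is algebraic and has countably many compact elements.*

Throughout, "countable" includes finite. In particular, every finite lattice is an interval of $\lambda\mathcal T$.

**Contributions.**

- We define a partition-valued distance on pure λ-terms and prove a fundamental lemma, which gives the derivatives of arbitrary untyped programs. This occupies Sections 3–5.
- We derive an observational and an equational metric, and show that they agree wherever the latter is defined. This determines a whole interval of $\lambda\mathcal T$, and is done in Sections 6 and 7.
- In Section 8 we prove Theorem 1. We also prove the Lusin–Salibra conjecture, with finitely axiomatized counterexamples, and determine the complexity of the first-order theory of $\lambda\mathcal T$.

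Besides standard facts on confluence, we use two published representation theorems: Tůma's for Theorem 1, and Whitman's for the conjecture.

## 2 From λ-Theories to Program Distances

In this section we fix our terminology and recall the notions that we borrow from [7].

**λ-Theories.** Let $\Lambda$ be the set of pure λ-terms, up to renaming of bound variables. A *context* $C$ is a term with one hole, and filling the hole may capture variables. A *λ-theory* is an equivalence relation on $\Lambda$ that contains β-conversion and is closed under contexts. We include the inconsistent theory $\Lambda\times\Lambda$.

We write $\mathrm{Eq}(X)$ for the lattice of equivalence relations on a set $X$. Its least element is $0$ and its greatest is $1$. The lattice $\lambda\mathcal T$ is a sublattice of $\mathrm{Eq}(\Lambda)$: meets are intersections, and joins are transitive closures of unions.

An element $k$ of a complete lattice is *compact* if $k\le\bigvee Y$ implies $k\le\bigvee Y_0$ for some finite $Y_0\subseteq Y$. The lattice is *algebraic* if each element is a join of compact ones.

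**Proposition 2.** *Every interval $[\mathcal S,\mathcal T]$ of $\lambda\mathcal T$ is algebraic and has countably many compact elements.*

*Proof.* The interval is complete, and its directed joins are unions. Each of its members is the directed union of the theories generated by $\mathcal S$ and finitely many of that member's equations. These finitely generated extensions of $\mathcal S$ are therefore exactly the compact elements, and there are countably many of them. ∎

**Differential Logical Relations.** Let $Q$ be a complete lattice of distances, in which $0$ is the least distance and distances are added by taking joins. Following [7], a relation $\rho\subseteq X\times Q\times X$ is a *quasi²-metric* if it satisfies

$$(x,\alpha,y),\ (y,\beta,z)\in\rho\ \Longrightarrow\ (x,\alpha\vee\beta,z)\in\rho, \tag{transitivity}$$

$$(x,\alpha,y)\in\rho\ \Longrightarrow\ (x,\alpha,x)\in\rho. \tag{quasi-reflexivity}$$

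A distance between two functions $F,F'\colon X\to Y$ is itself a function $\varphi$. It must satisfy, for all $(x,\alpha,x')\in\rho_X$,

$$(Fx,\ \varphi(x,\alpha),\ F'x')\in\rho_Y\quad\text{and}\quad(Fx,\ \varphi(x,\alpha),\ Fx')\in\rho_Y .$$

A distance from $F$ to itself is called a *derivative* of $F$. Our derivatives will not depend on $x$, so we omit that argument. Finally, the *left observational quasi-metric* of $\rho$ is its residual

$$\rho^{l}=\{(x,\alpha,y)\mid (y,\beta,z)\in\rho\text{ implies }(x,\alpha\vee\beta,z)\in\rho,\text{ for all }\beta,z\}.$$

In [7] distances form a quantale. Our lattices of distances are not distributive, which is why we state everything in ternary form. We use only these definitions, and prove directly the properties that we need.

## 3 Partition-Valued Metrics

In this section we describe the spaces that will be placed inside the λ-calculus, and the lattices they give rise to.

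**Stable Distances.** Let $A$ be a non-empty countable set, and take $\mathrm{Eq}(A)$ as the lattice of distances. We let $(a,\alpha,b)\in\rho_A$ when $(a,b)\in\alpha$. On $A^n$, distances are $n$-tuples and are compared componentwise.

Let a countable group $G$ act on $A$. An element $g\in G$ is in general not non-expansive, but it has the derivative

$$\alpha\ \longmapsto\ g\alpha=\{(ga,gb)\mid(a,b)\in\alpha\}.$$

A distance $\theta$ is *stable* if $g\theta\subseteq\theta$ for all $g\in G$. The stable distances form a complete sublattice $\mathrm{Con}(A,G)$ of $\mathrm{Eq}(A)$.

**Example 3.** If $G$ is trivial, then $\mathrm{Con}(A,G)=\mathrm{Eq}(A)$. If $G$ acts on itself by left multiplication, the stable distances are the relations $\{(a,b)\mid a^{-1}b\in K\}$, where $K$ is a subgroup. Hence $\mathrm{Con}(G,G)$ is isomorphic to the subgroup lattice of $G$.

**Representing Algebraic Lattices.** Derivatives thus take us beyond partition lattices. The following result shows how far.

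**Theorem 4 (Tůma [17]).** *For every algebraic lattice $L$ there are a group $G$ and a subgroup $H$ such that $L$ is isomorphic to the lattice $[H,G]$ of subgroups of $G$ containing $H$.*

We need a countable version. A stronger statement is proved in [15], but the one below follows by a routine closure argument.

**Lemma 5.** *If $L$ has countably many compact elements, then $G$ can be chosen countably infinite.*

*Proof.* The compact elements of $[H,G]$ are the subgroups $\langle H\cup F\rangle$ with $F$ finite. Choose one such $F$ for each of them, and let $G_0$ be the countable group generated by the chosen sets.

Suppose that a countable $G_n$ is given. For each finite $F\subseteq G_n$ and each $g\in G_n\cap\langle H\cup F\rangle$, choose a finite $F'\subseteq H$ with $g\in\langle F'\cup F\rangle$. Let $G_{n+1}$ be generated by $G_n$ and all these sets $F'$. Put $G'=\bigcup_nG_n$ and $H'=H\cap G'$.

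For $K\in[H,G]$ we have $\langle H\cup(K\cap G')\rangle=K$, by the choice of $G_0$. For $K'\in[H',G']$ we have $\langle H\cup K'\rangle\cap G'=K'$, by the choice of the $G_{n+1}$. Hence

$$[H,G]\cong[H',G']\cong[H'\times\mathbb Z,\ G'\times\mathbb Z].\qquad∎$$

## 4 Points as Unsolvable Terms

In this section we represent the action of $G$ on $A$ by pure terms. The action is fixed until the end of Section 7. We assume that the underlying sets of $A$ and $G$ are subsets of $\mathbb N$, and we write $e$ for the unit of $G$.

**Syntax.** Let $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $\mathsf c_n=\lambda x_0\dots x_n.x_0$. For $a\in A$ and $g\in G$ put

$$\underline a=\Omega\,\mathsf c_{2a},\qquad\hat g=\Omega\,\mathsf c_{2g+1},$$

where the indices are computed in $\mathbb N$. The terms $\underline a$ are called *atoms*. We add the rules

$$\hat g\ \underline a\ \to_\delta\ \underline{ga},$$

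which may be applied in any context. We write $\twoheadrightarrow$ for βδ-reduction in zero or more steps, and $=_{\beta\delta}$ for the corresponding conversion. No symbol has been added to the language, so $=_{\beta\delta}$ is a λ-theory.

The following facts are checked by listing subterms.

- **(F1)** Atoms and δ-redexes are closed applications.
- **(F2)** No atom is a proper subterm of an atom, or a subterm of some $\hat g$.
- **(F3)** No δ-redex is a subterm of an atom, or a proper subterm of a δ-redex.
- **(F4)** The only β-redexes occurring in an atom or in a δ-redex are copies of $\Omega$, and these contract to themselves.

**Lemma 6.** *βδ-reduction is confluent.*

*Proof.* β-reduction is confluent. By (F3), distinct occurrences of δ-redexes are disjoint, so δ-reduction is confluent too. By the Hindley–Rosen lemma [1, §3.3], it suffices to prove the following: if $M\to_\beta N_1$ and $M\to_\delta N_2$, then some term is reached from $N_1$ by δ-steps and from $N_2$ by at most one β-step.

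This is clear when the two redexes are disjoint. If the β-redex lies within the δ-redex, then $N_1=M$ by (F4), and we take $N_2$.

Otherwise the δ-redex lies properly within the β-redex $(\lambda x.P)R$. By (F1) it lies within $P$ or within $R$, and substitution leaves it unchanged. Contracting all its copies in $N_1$ gives the same term as contracting the β-redex in $N_2$. ∎

**Values.** We say that $M$ has the *value* $a$, and write $M\Downarrow a$, when $M=_{\beta\delta}\underline a$. An atom reduces only to itself. By Lemma 6, therefore, $M\Downarrow a$ holds iff $M\twoheadrightarrow\underline a$, and a term has at most one value. Define $\rho\subseteq\Lambda\times\mathrm{Eq}(A)\times\Lambda$ by

$$(M,\alpha,N)\in\rho\iff M\Downarrow a\text{ and }N\Downarrow b\text{ for some }(a,b)\in\alpha .$$

Since values are unique, $\rho$ is a quasi²-metric. It is not reflexive, as $\lambda x.x$ has no value.

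## 5 The Fundamental Lemma

In this section we show that an untyped program transforms distances between atoms only in the ways that $G$ does.

An *$n$-ary pattern* is a λ-term that may also contain constants $[g,i]$, where $g\in G$ and $1\le i\le n$. Given a pattern $S$ and $\vec a\in A^n$, the *instance* $S(\vec a)\in\Lambda$ is obtained by replacing each $[g,i]$ with the atom $\underline{ga_i}$. Thus a pattern denotes a function $A^n\to\Lambda$. Since atoms are closed, instantiation commutes with substitution. Moreover, $C[S](\vec a)=C[S(\vec a)]$ for every context $C$.

**Lemma 7.** *If $S(\vec a)\twoheadrightarrow N$, there is a pattern $S'$ such that $N=S'(\vec a)$ and $S(\vec b)\twoheadrightarrow S'(\vec b)$ for all $\vec b\in A^n$.*

*Proof.* It suffices to treat one step. Suppose first that the contracted redex lies within an atom that replaces a constant of $S$. By (F3) and (F4) the step changes nothing, and we take $S'=S$.

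Otherwise the redex is $R_1(\vec a)\,R_2(\vec a)$ for a subterm $R_1R_2$ of $S$. There are two cases.

- *It is a β-redex.* Then $R_1(\vec a)$ is an abstraction. By (F1), $R_1$ is not a constant, so it is an abstraction too. We obtain $S'$ by contracting $R_1R_2$ in $S$.
- *It is a δ-redex,* with $R_1(\vec a)=\hat g$ and $R_2(\vec a)=\underline c$. By (F2), $R_1$ contains no constant, so $R_1=\hat g$. By (F2) again, either $R_2=\underline c$, or $R_2=[h,i]$ with $ha_i=c$. We obtain $S'$ by replacing $R_1R_2$ with $\underline{gc}$ or with $[gh,i]$, respectively.

In both cases $S'(\vec a)=N$, and $S(\vec b)$ reduces in one step to $S'(\vec b)$ for every $\vec b$. ∎

**Theorem 8 (Fundamental Lemma).** *Every $n$-ary pattern $S$ satisfies one of the following:*

- **(a)** *no instance of $S$ has a value;*
- **(b)** *there is $c\in A$ such that $S(\vec b)\Downarrow c$ for all $\vec b$;*
- **(c)** *there are $g\in G$ and $i\le n$ such that $S(\vec b)\Downarrow gb_i$ for all $\vec b$.*

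*Consequently $S$ has the derivative $\vec\alpha\mapsto0$ in case (b), and the derivative $\vec\alpha\mapsto g\alpha_i$ in case (c).*

*Proof.* If (a) fails, then $S(\vec a)\twoheadrightarrow\underline c$ for some $\vec a$ and $c$. Lemma 7 gives a pattern $S'$ with $S'(\vec a)=\underline c$ and $S(\vec b)\twoheadrightarrow S'(\vec b)$ for all $\vec b$. By (F2), $S'$ is either $\underline c$ or a constant $[g,i]$. These alternatives give (b) and (c). The last claim follows from the definition of $\rho$. ∎

## 6 The Observational Metric

In this section we turn $\rho$ into a family of λ-theories.

We first compute the residual $\rho^l$. If $N$ has no value, then $(M,\alpha,N)\in\rho^l$ holds vacuously. If $N$ has a value, then $(M,\alpha,N)\in\rho^l$ iff $(M,\alpha,N)\in\rho$. One direction uses $(N,0,N)\in\rho$, and the other is transitivity.

We now symmetrize $\rho^l$ and test it in all contexts. For $\alpha\in\mathrm{Eq}(A)$, let

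$$\mathcal O_\alpha=\{(M,N)\mid (C[M],\alpha,C[N])\in\rho^l\text{ and }(C[N],\alpha,C[M])\in\rho^l\text{ for all }C\}.$$

Explicitly, $(M,N)\in\mathcal O_\alpha$ means that for every $C$, the terms $C[M]$ and $C[N]$ either both lack a value, or have $\alpha$-related values. We read this as: the *observational distance* between $M$ and $N$ is at most $\alpha$.

In the other direction, a λ-theory $\mathcal T$ determines a distance, its *trace*

$$\mathrm{tr}(\mathcal T)=\{(a,b)\mid(\underline a,\underline b)\in\mathcal T\}.$$

**Proposition 9.**

1. *Each $\mathcal O_\alpha$ is a consistent λ-theory containing $=_{\beta\delta}$.*
2. *$\mathcal O_{\alpha\wedge\beta}=\mathcal O_\alpha\cap\mathcal O_\beta$. In particular, $\mathcal O_\alpha$ is monotone in $\alpha$.*
3. *If $\mathcal T$ contains $=_{\beta\delta}$, then $\mathrm{tr}(\mathcal T)$ is stable.*
4. *If $\theta$ is stable, then $\mathrm{tr}(\mathcal O_\theta)=\theta$.*

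*Proof.* By its explicit description and the uniqueness of values, $\mathcal O_\alpha$ is an equivalence relation and satisfies (2). It is closed under contexts because contexts compose. It contains $=_{\beta\delta}$ because convertible terms have the same values. It does not relate an atom to $\lambda x.x$. This proves (1).

For (3), apply $\hat g$ to both sides of an equation $\underline a=\underline b$.

For (4), the empty context gives $\mathrm{tr}(\mathcal O_\theta)\subseteq\theta$. Conversely, let $(a,b)\in\theta$ and let $C$ be a context. Apply Theorem 8 to the unary pattern obtained by filling $C$ with $[e,1]$. Either $C[\underline a]$ and $C[\underline b]$ both lack a value, or their values are related by $0$ or by some $g\theta$. Both of these relations are contained in $\theta$. ∎

## 7 The Equational Metric

In this section we compare observing a distance with deriving it.

For stable $\theta$, let $\mathcal E_\theta$ be the λ-theory generated by $=_{\beta\delta}$ and the equations $\underline a=\underline b$ with $(a,b)\in\theta$. Proposition 9 gives the soundness property

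$$\mathcal E_\theta\subseteq\mathcal O_\theta. \tag{S}$$

Put

$$\mathcal E=\mathcal E_1,\qquad\mathcal Z=\mathcal E\cap\mathcal O_0 .$$

Thus $\mathcal E$ identifies all atoms, and $\mathcal Z$ consists of the equations of $\mathcal E$ that have observational distance zero. Both contain $=_{\beta\delta}$. We say that the *equational distance* between $M$ and $N$ is at most $\theta$ when $(M,N)\in\mathcal Z\vee\mathcal E_\theta$.

A derivation in $\mathcal E$ may pass through terms that are far from both of its ends. The next lemma removes such detours.

**Lemma 10.** *If $(M,N)\in\mathcal E$, there are a pattern $S$ and tuples $\vec a,\vec b$ such that $M\twoheadrightarrow S(\vec a)$ and $N\twoheadrightarrow S(\vec b)$.*

*Proof.* Write $M\approx N$ when $M$ and $N$ are instances of one pattern. This relation is reflexive, symmetric and closed under contexts. We check that it is transitive.

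By (F2), the occurrences of atoms in a term are pairwise disjoint. Replacing each of them with a symbol $\square$ gives the *skeleton* of the term. By (F2) again, an atom occurring in $S(\vec a)$ either replaces a constant of $S$ or already occurs in $S$. Hence all instances of $S$ have the same skeleton. Conversely, two terms with the same skeleton are instances of the pattern obtained by putting $[e,i]$ in place of the $i$-th $\square$. So $\approx$ is equality of skeletons, and it is transitive.

Let $\mathcal J$ relate $M$ and $N$ when $M\twoheadrightarrow M'$ and $N\twoheadrightarrow N'$ for some $M'\approx N'$. We must show that $\mathcal E\subseteq\mathcal J$. The relation $\mathcal J$ is reflexive, symmetric and closed under contexts. It contains all βδ-steps and all pairs of atoms. It remains to prove transitivity, so suppose that

$$M\twoheadrightarrow M_1\approx N_1\twoheadleftarrow N\twoheadrightarrow N_2\approx P_2\twoheadleftarrow P .$$

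By Lemma 6, $N_1$ and $N_2$ have a common reduct $N_3$. Lemma 7 then gives $M_1\twoheadrightarrow M_3\approx N_3$ and $P_2\twoheadrightarrow P_3\approx N_3$ for some $M_3,P_3$. Hence $M_3\approx P_3$, and $(M,P)\in\mathcal J$. ∎

We can now show that, over $\mathcal Z$, each equation of $\mathcal E$ is equivalent to finitely many equations between atoms.

**Proposition 11.** *For every $(M,N)\in\mathcal E$ there is a finite set $D\subseteq A\times A$ such that, for all λ-theories $\mathcal T\supseteq\mathcal Z$,*

$$(M,N)\in\mathcal T\iff D\subseteq\mathrm{tr}(\mathcal T).$$

*Proof.* Since $\mathcal Z$ contains $=_{\beta\delta}$, Lemma 10 allows us to assume that $M=S(\vec a)$ and $N=S(\vec b)$, with $S$ an $n$-ary pattern. Call an index $i$ *visible* if there are a context $C$ and $g\in G$ such that

$$C[S(\vec u)]\Downarrow gu_i\quad\text{for all }\vec u\in A^n .$$

Let $D=\{(a_i,b_i)\mid i\text{ is visible}\}$. Note that $\mathrm{tr}(\mathcal T)$ is stable, by Proposition 9(3).

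Suppose that $(M,N)\in\mathcal T$, and let $i$ be visible through $C$ and $g$. Then $\mathcal T$ proves

$$\underline{ga_i}=C[M]=C[N]=\underline{gb_i}.$$

Stability under $g^{-1}$ gives $(a_i,b_i)\in\mathrm{tr}(\mathcal T)$.

Conversely, suppose that $D\subseteq\mathrm{tr}(\mathcal T)$. Let $v_i=b_i$ if $i$ is visible, and $v_i=a_i$ otherwise. We pass from $S(\vec a)$ to $S(\vec b)$ in two moves.

- The term $S(\vec v)$ arises from $S(\vec a)$ by replacing atoms $\underline{ga_i}$ with $\underline{gb_i}$, for visible $i$. By stability, $(S(\vec a),S(\vec v))\in\mathcal T$.
- The pair $(S(\vec v),S(\vec b))$ lies in $\mathcal E$. To see that it lies in $\mathcal O_0$, take a context $C$ and apply Theorem 8 to $C[S]$. In case (a) neither side has a value, and in case (b) the values coincide. In case (c) the index $i$ is visible by definition, so $v_i=b_i$ and the values coincide again. Hence the pair lies in $\mathcal Z\subseteq\mathcal T$.

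Therefore $(M,N)\in\mathcal T$. ∎

**Theorem 12.** *The trace is a lattice isomorphism $[\mathcal Z,\mathcal E]\to\mathrm{Con}(A,G)$. Its inverse sends $\theta$ to*

$$\mathcal Z\vee\mathcal E_\theta=\mathcal E\cap\mathcal O_\theta .$$

*Proof.* The trace is monotone, and takes stable values by Proposition 9(3). Let $\mathcal T,\mathcal T'\in[\mathcal Z,\mathcal E]$ with $\mathrm{tr}(\mathcal T)\subseteq\mathrm{tr}(\mathcal T')$. Applying Proposition 11 to each equation of $\mathcal T$ gives $\mathcal T\subseteq\mathcal T'$. So the trace is an order embedding.

Now let $\theta$ be stable. By (S) and Proposition 9(2),

$$\mathcal E_\theta\ \subseteq\ \mathcal Z\vee\mathcal E_\theta\ \subseteq\ \mathcal E\cap\mathcal O_\theta\ \subseteq\ \mathcal O_\theta .$$

The first theory has trace at least $\theta$, and the last has trace $\theta$. The two middle theories thus have trace $\theta$, and both lie in $[\mathcal Z,\mathcal E]$. Hence the trace is surjective, and the two middle theories are equal. ∎

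**Example 13.** Three points with the trivial group give an interval isomorphic to $M_3$, the five-element lattice with three atoms. The group $\mathbb Z/4$ acting on itself gives a three-element chain. Here the derivatives of the translations exclude twelve of the fifteen partitions.

## 8 Intervals, Identities and Arithmetic

In this section we draw the consequences of Theorem 12 for $\lambda\mathcal T$.

**Intervals.** Let $\mathcal U$ be the r.e. λ-theory generated by

$$\Omega\,\mathsf c_{2n}=\Omega\,\mathsf c_0,\qquad\Omega\,\mathsf c_{2n+1}\,(\Omega\,\mathsf c_0)=\Omega\,\mathsf c_0\qquad(n\in\mathbb N).$$

If $A$ and $G$ both have underlying set $\mathbb N$, then $\mathcal E=\mathcal U$, whatever the action is. Indeed, the first family identifies all atoms, and in its presence the second family is equivalent to the δ-equations. In particular $\mathcal U$ is consistent, by (S) and Proposition 9(1).

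*Proof of Theorem 1.* Clearly (2) implies (1), and (1) implies (3) by Proposition 2. Assume (3). By Theorem 4 and Lemma 5, $L\cong[H,G]$ for a group $G$ with underlying set $\mathbb N$. Let $G$ act on itself by left multiplication. By Theorem 12 and Example 3, $[\mathcal Z,\mathcal U]$ is isomorphic to the subgroup lattice of $G$. If $\mathcal T$ is the theory corresponding to $H$, then $[\mathcal T,\mathcal U]\cong[H,G]\cong L$. ∎

When $L$ is finite and has at least two elements, the lower end $\mathcal T$ cannot be r.e. as well, by the result of Visser recalled in Section 1.

**Identities.** A lattice identity is *non-trivial* if it fails in some lattice. The next result settles the conjecture of Lusin and Salibra. Its proof does not use Theorem 4.

**Theorem 14.** *Every non-trivial lattice identity fails in $\lambda\mathcal T$, at a tuple of finitely axiomatized λ-theories.*

*Proof.* Let $p=q$ be non-trivial. By Whitman's theorem [19], every lattice embeds in some $\mathrm{Eq}(X)$. Exchanging $p$ and $q$ if necessary, we find a tuple $\vec\alpha$ in some $\mathrm{Eq}(X)$ and a pair $(a,b)\in p(\vec\alpha)\setminus q(\vec\alpha)$.

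Membership in a join is witnessed by a finite chain. By induction on $p$, there is therefore a finite $A\subseteq X$ such that $(a,b)\in p(\vec\theta)$ in $\mathrm{Eq}(A)$, where $\theta_j$ is the restriction of $\alpha_j$ to $A$. Since $q(\vec\theta)\subseteq q(\vec\alpha)$, we have $p(\vec\theta)\ne q(\vec\theta)$.

Let the trivial group act on $A$. All distances are then stable, and each $\mathcal E_\theta$ is finitely axiomatized. We claim that, for every lattice term $r$,

$$\mathcal E_{r(\vec\theta)}\ \subseteq\ r(\mathcal E_{\theta_1},\dots,\mathcal E_{\theta_k})\ \subseteq\ \mathcal O_{r(\vec\theta)} .$$

We argue by induction on $r$.

- For variables, the claim is (S).
- For meets, use $\mathcal E_{\alpha\wedge\beta}\subseteq\mathcal E_\alpha\cap\mathcal E_\beta$ and $\mathcal O_\alpha\cap\mathcal O_\beta=\mathcal O_{\alpha\wedge\beta}$.
- For joins, use $\mathcal E_{\alpha\vee\beta}=\mathcal E_\alpha\vee\mathcal E_\beta$ and $\mathcal O_\alpha\vee\mathcal O_\beta\subseteq\mathcal O_{\alpha\vee\beta}$.

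It follows that $r(\mathcal E_{\theta_1},\dots,\mathcal E_{\theta_k})$ has trace $r(\vec\theta)$. So $p$ and $q$ take different values at this tuple. ∎

**Corollary 15.** *A lattice embeds in $\lambda\mathcal T$ iff it embeds in $\mathrm{Eq}(\mathbb N)$, and every countable lattice does. Hence a universal sentence in the language $\{\wedge,\vee\}$ holds in $\lambda\mathcal T$ iff it holds in all lattices.*

*Proof.* The lattice $\lambda\mathcal T$ is a sublattice of $\mathrm{Eq}(\Lambda)\cong\mathrm{Eq}(\mathbb N)$, and by Theorem 12 it has an interval isomorphic to $\mathrm{Eq}(\mathbb N)$. A countable lattice embeds in the lattice of its (possibly empty) ideals, which satisfies condition (3) of Theorem 1. Finally, a universal sentence that fails in a lattice fails in a finitely generated, hence countable, sublattice. ∎

**Arithmetic.** With arbitrary quantifiers, the theory of $\lambda\mathcal T$ is as complex as it can be.

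**Theorem 16.** *The first-order theory of $(\lambda\mathcal T,\subseteq)$ and true second-order arithmetic are many-one reducible to each other.*

*Proof.* Under a numbering of pairs of terms, being a λ-theory is an arithmetical property of subsets of $\mathbb N$. This gives one reduction.

For the other, we interpret arithmetic in $\lambda\mathcal T$ with parameters $z,t,w,m,r_1,\dots,r_4$.

- A *point* is an element $u$ that covers $z$ and satisfies $u\le t$ and $u\not\le w$.
- A *number* is a point below $m$.
- We write $u\sim_jv$ for $(u\vee v)\wedge r_j\not\le z$.
- For numbers, "$u_1+u_2=u_3$" means that some point $v\not\le m$ satisfies $v\sim_1u_1$, $v\sim_2u_2$ and $v\sim_3u_3$. Multiplication is defined likewise, with $\sim_4$ in place of $\sim_3$.
- Set variables range over all of $\lambda\mathcal T$, and membership is $\le$.

This translates each sentence $\sigma$ of second-order arithmetic, written with the graphs of $+$ and $\times$, into a first-order formula $\sigma^*$ in the parameters.

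Let $\pi$ be a sentence with set quantifiers that characterizes $(\mathbb N,+,\times)$ up to isomorphism. Call the parameters *good* if $\pi^*$ holds and, for every number $u$, some element $x_u$ lies above all the other numbers but not above $u$. This is a first-order condition.

For good parameters, every set $Y$ of numbers is represented by $\bigvee Y$. Indeed, if a number $u$ is not in $Y$, then $\bigvee Y\le x_u$, and so $u\not\le\bigvee Y$. Set quantifiers thus have their standard meaning. Hence the numbers form a copy of $(\mathbb N,+,\times)$, and $\sigma^*$ holds iff $\sigma$ is true.

It remains to find good parameters. Let $A=\{*\}\sqcup\mathbb N\sqcup\mathbb N^2$, and use Theorem 12 to identify an interval $[z,t]$ with $\mathrm{Eq}(A)$. Let $f_1,\dots,f_4\colon\mathbb N^2\to\mathbb N$ be the two projections, addition and multiplication. We choose the remaining parameters as follows:

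- $w$ has the two classes $\{*\}$ and $A\setminus\{*\}$;
- $m$ has $\{*\}\cup\mathbb N$ as its only non-singleton class;
- $r_j$ has the classes $\{*\}$ and $\{n\}\cup f_j^{-1}(n)$, for $n\in\mathbb N$.

The points are the partitions $u_a$, for $a\ne*$, whose only non-singleton class is $\{*,a\}$. The numbers are the $u_n$ with $n\in\mathbb N$. For $s\in\mathbb N^2$, the only non-singleton class of $u_s\vee u_n$ is $\{*,s,n\}$, so $u_s\sim_ju_n$ iff $f_j(s)=n$. Addition and multiplication are therefore interpreted correctly. For $x_{u_n}$ we take the partition whose only non-singleton class is $\{*\}\cup(\mathbb N\setminus\{n\})$. So these parameters are good.

We conclude that $\sigma$ is true iff $\lambda\mathcal T$ satisfies "there are good parameters for which $\sigma^*$ holds". ∎

**Remark 17.** The results of this section also hold for the lattice of *extensional* λ-theories, with β replaced by βη throughout. Only Lemmas 6 and 7 acquire a new case. Atoms and δ-redexes are closed and contain no η-redex. Hence a δ-redex within an η-redex $\lambda x.Px$ lies within $P$, and the two contractions commute. For the same reason, every η-redex of $S(\vec a)$ is the instance of an η-redex of $S$.

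## 9 A Description of the Principal Filters?

Theorem 1 does not say which lattices arise as the lattice of *all* extensions of a theory, and the answer there must be different. Lusin and Salibra [11] showed that $\lambda\mathcal T$ satisfies non-trivial implications that mention its top element. For instance, if $\mathcal S\vee\mathcal T$ is inconsistent and $\mathcal R\cap\mathcal S=\mathcal R\cap\mathcal T$, then $\mathcal R\subseteq\mathcal S$. Thus $M_3$ is an interval of $\lambda\mathcal T$, but never a principal filter. Our argument does not reach this question, because Lemma 10 applies only to equations of $\mathcal E$.

We also leave open which intervals occur among the *sensible* theories, that is, those equating all unsolvable terms. Every such theory identifies our atoms.

## 10 Related Work

The closest earlier work is that of Lusin and Salibra [11], whose failure of identities requires additional constants. Theorem 14 removes the constants, and contains Salibra's non-modularity theorem [16] as a special case. Corollary 15 obtains embeddings that preserve meets and joins, where Visser [18] obtained order embeddings. The distributive and Boolean intervals of [2, 12] lie at the top of $\lambda\mathcal T$, and so bear on the question of Section 9. Theorem 1 is the analogue for the λ-calculus of Ježek's description of the intervals in lattices of first-order equational theories [9].

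Differential logical relations were introduced in [4]. From [7] we take the vocabulary of quasi²-metrics, derivatives as self-distances and observational distances defined by residuation, and the theme of comparing such distances with an equational one. That paper concerns a simply typed calculus over the reals and does not consider λ-theories. Observational and equational metrics are compared for a linear calculus in [6], and quantitative λ-theories are studied in [5].

Several other ingredients are classical. Distances with values in a lattice appear in Jónsson's proof of Whitman's theorem [10]. That $\Omega$ can be given a prescribed behaviour is due to Jacopini [8], and establishing this by confluence of added rules is Mitschke's method (see [1, §15.3]). Lemma 7 is a tracing argument of the usual kind, and $\mathcal O_\alpha$ is a contextual equivalence in the style of Morris. Restricting congruences to a subset on which the unary operations are constants or permutations is an idea of Pálfy and Pudlák [14]. Partition lattices were used to prove the undecidability of lattices of equational theories in [3].

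## 11 Conclusion

We have determined the intervals and the sublattices of the lattice of λ-theories, together with its universal theory and the complexity of its first-order theory. In particular, it satisfies no non-trivial identity. These results rest on two facts about one program distance: a context either ignores a difference between atoms or transports it along a permutation, and every equation of $\mathcal E$ amounts, over $\mathcal Z$, to finitely many such differences. Extending the second fact to terms that differ in infinitely many places would be a first step towards the principal filters.
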